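\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{question}{Question}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Torsion for $\Q$-Curves Defined over Number Fields of Degree $2p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p>5$ be prime. We extend the Bourdon--Chaos classification of torsion subgroups in degree $2p$ from CM elliptic curves to all $\Q$-curves. The torsion subgroup of a non-CM $\Q$-curve over a field of degree $2p$ either occurs for a $\Q$-curve over a quadratic field, or has prime order $2p+1$, or is $\Z/46\Z$. This gives the full list of groups in each degree $2p$, up to at most one group, whose occurrence is equivalent to the existence of an exceptional rational point on certain curves $X_0^+(N)$.
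\end{abstract}

\maketitle

\section{Introduction}

In 1977, Mazur \cite{Maz77} showed that exactly fifteen groups are torsion subgroups of elliptic curves over $\Q$. Merel \cite{Merel} later proved that the corresponding list is finite over number fields of any fixed degree, but the list itself is known only in small degrees. To treat infinitely many degrees at once, one restricts the class of curves.

The best understood class is that of curves with \textbf{complex multiplication (CM)}. Their torsion subgroups were classified in degrees $d\le 13$ in \cite{CCRS}, in odd degrees in \cite{BP}, and in degree $2p$ by Bourdon and Chaos \cite{BC}. Work of Clark and Saia \cite{Clark,CS} makes it possible to compute the groups which embed in a CM curve in any given degree. Every CM curve is a \textbf{$\Q$-curve}: it is isogenous over $\overline\Q$ to each of its Galois conjugates. So is every curve isogenous to one with rational $j$-invariant, and there are many others. This leads to the question we study.

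\begin{question}
Which groups are torsion subgroups of $\Q$-curves over number fields of degree $d$?
\end{question}

Cremona and Najman \cite{CN} showed that only Mazur's groups occur when $d$ has no prime factor $\le 7$, and Novak \cite{Novak} treated $d=3,5,7$. For $d=2$ the answer is as follows.

\begin{thm}[Le Fourn, Najman \cite{LFN}]\label{LFN}
The torsion subgroups of $\Q$-curves over quadratic fields are
\begin{center}\begin{tabular}{ll}
$\Z/m\Z$ & $1\le m\le 18$, $m\ne 11,17$,\\
$\Z/2\Z\times\Z/2m\Z$ & $1\le m\le 6$,\\
$\Z/3\Z\times\Z/3m\Z$ & $m=1,2$,\\
$\Z/4\Z\times\Z/4\Z$.
\end{tabular}\end{center}
\end{thm}

Here we consider $d=2p$ for a prime $p>5$. Degrees $1$ and $p$ contribute nothing beyond Theorem \ref{LFN}, so we call a torsion subgroup in degree $2p$ \textbf{new} if it is not on that list. A rational point of $X_0^+(N)=X_0(N)/w_N$ is \textbf{exceptional} if it is neither a cusp nor a CM point. In the following statement, a condition on $\Delta$ means that $E$ has CM by the order of discriminant $\Delta$.

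\begin{thm}\label{main}
Let $p>5$ be prime, let $[F:\Q]=2p$, and let $E/F$ be a $\Q$-curve. Then $E(F)_{\tors}$ is new precisely in the following cases:
\begin{enumerate}
\item $\Delta=-115$, $p=11$, and $E(F)_{\tors}\cong\Z/23\Z$.
\item $\Delta=-235$, $p=23$, and $E(F)_{\tors}\cong\Z/47\Z$.
\item $\Delta\in\{-11,-19,-27,-43,-67,-163\}$, $\ell=2p+1$ is a prime split in $\Q(\sqrt\Delta)$, and $E(F)_{\tors}\cong\Z/\ell\Z$.
\item $\Delta\in\{-8,-12,-16,-28\}$, $\ell=2p+1$ is a prime split in $\Q(\sqrt\Delta)$, and $E(F)_{\tors}\cong\Z/2\ell\Z$.
\item $\Delta=-7$, $\ell=2p+1$ is a prime split in $\Q(\sqrt\Delta)$, and $E(F)_{\tors}\cong\Z/2\Z\times\Z/2\ell\Z$.
\item $\Delta=-3$, $p=7$, and $E(F)_{\tors}\cong\Z/49\Z$.
\item $\Delta=-3$, $\ell=6p+1$ is prime, and $E(F)_{\tors}\cong\Z/\ell\Z$.
\item $\Delta=-4$, $\ell=4p+1$ is prime, and $E(F)_{\tors}\cong\Z/2\ell\Z$.
\item $E$ has no CM, $\ell=2p+1$ is prime, and $E(F)_{\tors}\cong\Z/\ell\Z$.
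\item $E$ has no CM, $p=11$, and $E(F)_{\tors}\cong\Z/46\Z$.
\end{enumerate}
Case (10) occurs. If $\ell=2p+1$ is prime, then case (9) occurs if and only if $X_0^+(N)$ has an exceptional point for some multiple $N$ of $\ell$. For $p$ larger than an absolute constant, one may take $N=\ell$.
\end{thm}

Cases (1)--(8) are \cite[Theorem 1.2]{BC}, which we use as stated. Our contribution is the treatment of all $\Q$-curves without CM, for every $p>5$. It gives the following list of groups.

\begin{cor}\label{list}
For a prime $p>5$, the new torsion subgroups of $\Q$-curves in degree $2p$ are exactly:
\begin{enumerate}
\item $\Z/49\Z$, if $p=7$;
\item $\Z/(6p+1)\Z$, if $6p+1$ is prime;
\item $\Z/2(4p+1)\Z$, if $4p+1$ is prime;
\item $\Z/2\Z\times\Z/2\ell\Z$, if $\ell=2p+1$ is prime and $\leg{-7}{\ell}=1$;
\item $\Z/2\ell\Z$, if $\ell=2p+1$ is prime and $\leg{-7}{\ell}=1$ or $\leg{-8}{\ell}=1$;
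\item $\Z/\ell\Z$, if $\ell=2p+1$ is prime and either $\leg{-m}{\ell}=1$ for some $m\in\{11,19,43,67,163\}$, or $X_0^+(N)$ has an exceptional point for some multiple $N$ of $\ell$.
\end{enumerate}
\end{cor}

\begin{remark}
One question is left open. If $2p+1$ is prime and all five symbols in (6) equal $-1$, we do not decide whether $\Z/(2p+1)\Z$ occurs. No prime $5<p<1000$ is of this kind. By Theorem \ref{main}, the Bourdon--Chaos theorem holds unchanged for $\Q$-curves for all large $p$ if and only if $X_0^+(2p+1)$ has no exceptional point for all large Sophie Germain primes $p$. The latter statement is an open case of a conjecture of Elkies \cite{ElkK}.
\end{remark}

\begin{remark}
In each degree a new group comes from finitely many CM $j$-invariants. This finiteness fails for $\Q$-curves. For $p=11,23,29,41$, the curve $X_0^+(2p+1)$ has infinitely many rational points, and they give infinitely many $j$-invariants in case (9).
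\end{remark}

We use the isogeny characters and formal immersions of Mazur \cite{Maz78}, which were applied to $\Q$-curves by Ellenberg \cite{Ell} and Le Fourn \cite{LF}. As in \cite{BPR,LF}, integrality of $j$ is followed by an archimedean argument. The one in \cite{LF} requires an imaginary quadratic field and a prime larger than $2\cdot10^{13}$. To reach real fields and all $p>5$, we use a monotonicity property of the Faltings height (Lemma \ref{mono}) and an explicit identity coming from the $3$-torsion (Lemma \ref{two}).

\section{Background and Notation}

We write $G_L$ for the absolute Galois group of a field $L$ and $\chi_n$ for the mod $n$ cyclotomic character. The nontrivial automorphism of a quadratic field $k$ is $\sigma$. If $E/L$ is an elliptic curve and $g\in G_L$, then $1-g$ kills $E(L)_{\tors}$. Thus, on the adelic Tate module,
\begin{equation}\label{det}
1-\tr g+\det g\equiv0\pmod{\#E(L)_{\tors}}.
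\end{equation}
Two geometrically isogenous non-CM curves over $L$ are joined by a cyclic isogeny, unique up to sign. Its kernel is $L$-rational, and the isogeny itself is $L$-rational after a quadratic twist \cite[Appendix]{CN}. A non-CM $\Q$-curve over a quadratic field is \textbf{central of degree $D$} if the cyclic isogeny to its conjugate has squarefree degree $D>1$.

\begin{thm}[Elkies \cite{ElkK}; Cremona, Najman {\cite[\S2]{CN}}]\label{central}
Let $E/F$ be a non-CM $\Q$-curve with $4\nmid[F:\Q]$. Then $E$ is $F$-isogenous to a quadratic twist of a curve $E_0$ defined over a subfield $k\subseteq F$, where either $k=\Q$, or $k$ is quadratic and $E_0$ is central.
\end{thm}

\begin{thm}\label{known}
\begin{enumerate}
\item \cite{Maz78,BPR} If $E/\Q$ has no CM and $\ell\ge23$ is a prime other than $37$, then the mod $\ell$ image of Galois lies neither in a Borel subgroup nor in the normalizer of a split Cartan subgroup.
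\item \cite{NV,BNP} Every point of degree at most $2$ on $X_0(92)$ or $X_0(169)$ is a cusp or a CM point.
\end{enumerate}
\end{thm}

Let $k$ be quadratic, let $E/k$ have a $k$-rational subgroup $C$ of prime order $\ell\ge23$, and let $\lambda$ be the character of $G_k$ on $C$ or on $E[\ell]/C$. The following facts are standard \cite{Serre,ST,OT,Maz78}.
\begin{enumerate}
\item[(L1)] $\lambda^{12}$ is unramified outside $\ell$.
\item[(L2)] Suppose $g\in G_k$ lies in a decomposition group above a prime $q$ and induces $x\mapsto x^Q$ on the residue field. Its trace on $T_rE$, for $r\ne q$, is an integer $A$ independent of $r$. We have $A^2\le4Q$ if the reduction is potentially good, and $A=\pm(1+Q)$ otherwise.
\item[(L3)] At a prime above $\ell$, the curve becomes semistable over an extension with ramification index $e_0\in\{1,2,3,4,6\}$, taken minimal. If $e_0=4$ then $j\equiv1728$, and if $e_0=6$ then $j\equiv0$. Let $e\in\{e_0,2e_0\}$ be the absolute ramification index of this extension and $\psi$ its fundamental character of level one. On its inertia group, $\chi_\ell=\psi^e$ and $\lambda=\psi^a$ for a unique $0\le a\le e$. If $0<a<e$, the reduction is good and supersingular. For good reduction, the module $\omega_{\mathcal C}$ of invariant differentials of the closure $\mathcal C$ of $C$ has length $a$ or $e-a$.
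\end{enumerate}

From now on $\Delta(\tau)$ is the discriminant modular form. For $E\cong\C/(\Z+\Z\tau)$, put $\HH(E)=-\log\bigl((\operatorname{Im}\tau)^6|\Delta(\tau)|\bigr)$. Suppose $k\subset\R$ is quadratic and $E/k$ has integral $j$-invariant. Up to an additive constant, its stable Faltings height is $h(E)=(\HH(E)+\HH(E^\sigma))/24$. For a finite subgroup $C$, computing over a field $L$ of everywhere good reduction, we have \cite{Faltings}
\begin{equation}\label{falt}
h(E/C)-h(E)=\tfrac12\log\#C-\frac{\log\#\omega_{\mathcal C}}{[L:\Q]}.
\end{equation}

Finally, we use the coordinate $t=\Delta(\tau)/\Delta(2\tau)$ on $X_0(2)$. It satisfies $j=(t+256)^3/t^2$ and $t\circ w_2=2^{12}/t$. For $E:Y^2=X(X^2+a_2X+a_4)$ and $C=\langle(0,0)\rangle$,
\[
t=\frac{256a_4}{a_2^2-4a_4},\qquad t+64=\frac{64a_2^2}{a_2^2-4a_4}.
\]
Modulo squares, $t+64$ is the discriminant of $E$ and $t$ is the product of the discriminants of $E$ and $E/C$. If $j$ is integral, then $t$ is locally a unit times $(2/\alpha)^{12}$, where $\alpha\mid2$ is the multiplier of $E\to E/C$ on N\'eron differentials over a field of good reduction. An isogeny of odd degree preserves these square classes and the valuations of $\alpha$. Hence:
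\begin{enumerate}
\item[(T)] Let $(E,C)$ and $(E',C')$ be non-CM points of $X_0(2)(k)$ with integral $j$-invariants, related by an isogeny of odd degree. Then $t$ is an algebraic integer dividing $2^{12}$, the ratio $t'/t$ is a unit, and both $t'/t$ and $(t'+64)/(t+64)$ are squares in $k$.
\end{enumerate}

\section{Determining the Prime Divisors of New Subgroups}

In this section we show that $2p+1$ is the only prime outside $\{2,3,5,7,13\}$ which can divide the order of a non-CM torsion subgroup in Theorem \ref{main}.

\subsection{Three Preliminary Lemmas}
The first lemma lets us use formal immersions in characteristic $2$. It is an analogue for $\mu_2$ of Vatsal's theorem on multiplicative subgroups of odd order \cite{Vatsal}. We write $u=e^{2\pi i\tau}$ for the parameter at $\infty$.

\begin{lem}\label{mu}
Let $\ell\equiv3\pmod4$ be prime and $M=2\ell$. No point of order $2$ in $J_0(M)(\Q)$ reduces to the identity of the N\'eron model at $2$.
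\end{lem}

\begin{proof}
Suppose $Z$ is such a point. Represent it by a rational divisor $\mathcal D$ away from $\infty$, and take $f\in\Q(X_0(M))$ with divisor $2\mathcal D$ and $f(\infty)=1$. We claim that $f$ is a square in the fraction field of $\Z_r[[u]]$ for every prime $r$.

For odd $r$, the element $f$ has even order at every height one prime of this factorial ring other than $(r)$, and $1+u\Z_r[[u]]$ consists of squares. So $f$ is a constant times a square, and $f(\infty)=1$ gives the claim. For $r=2$, let $\mathcal X/\Z_2$ be the usual semistable model of $X_0(M)$. The closure of $\langle Z\rangle$ is a connected group scheme of order $2$, so it is a copy of $\mu_2$ in $\operatorname{Pic}^0_{\mathcal X/\Z_2}$. By \cite[Proposition 6.2.1]{Ray}, it corresponds to an \'etale double cover of $\mathcal X$, split along $\infty$, with generic fiber given by $\sqrt f$. This cover splits over $\Z_2[[u]]$, proving the claim.

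Multiply $\sqrt f$ by a nonzero element of $\Z[j]$ to get a function $y$, holomorphic on the upper half plane, with $y^2\in\Z((u))$. By the claim and normality of $\Z_r((u))$, we have $y\in\Z((u))$. The stabilizer $\Gamma$ of $y$ in $\Gamma_0(M)$ has index $2$. It contains $-1$ and all parabolic elements of $\Gamma_0(M)$, as the cover is unramified.

By the theorem of Calegari, Dimitrov and Tang \cite{CDT}, a modular form with integer coefficients for a finite index subgroup of $\SL_2(\Z)$ is modular for a congruence subgroup. Applying this to $y\Delta^n$ for large $n$, we see that $\Gamma$ is a congruence subgroup. Its cusp widths divide $M$, so it contains $\Gamma(M)$ by \cite{Wohl}, and hence $\pm\Gamma_1(M)$. But $[\Gamma_0(M):\pm\Gamma_1(M)]=(\ell-1)/2$ is odd, a contradiction.
\end{proof}

Part (1) of the next lemma is a variant of the integrality results in \cite{Ell,LF}. As in \cite{LF}, we use a Hecke operator in place of a quotient of the Jacobian.

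\begin{lem}\label{int}
Let $k$ be a quadratic field and $\ell\ge23$ a prime.
\begin{enumerate}
\item Let $E/k$ be central of degree $D\ne\ell$, with a $k$-rational $\ell$-isogeny. Then $j(E)$ is integral at all odd primes, and also above $2$ if $\ell\not\equiv1\pmod8$.
\item Let $\ell\ge47$ and $\ell\equiv3\pmod4$. If $x\in Y_0(2\ell)(k)$ and $x^\sigma=w_\ell x$, then $j(x)$ is integral.
\end{enumerate}
\end{lem}

\begin{proof}
Put $M=\ell$ in (1) and $M=2\ell$ in (2), and let $J=J_0(M)$. There is a newform $f$ of level $M$ with $L(f,1)\ne0$, such that $w_\ell f=-f$ in (1) and $w_\ell f=f$ in (2). Indeed, $X_0(\ell)$, respectively $X_0(2\ell)/w_\ell$, has positive genus \cite{Ogg} and distinct cusps $0,\infty$. By Abel's theorem, some regular differential on it has nonzero integral from $0$ to $i\infty$. In (2), the $w_\ell$-invariant oldforms have integral zero by the functional equation, so $f$ may be taken new.

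Fix a prime $q$. In the Hecke algebra $\mathbb T$, the operators supported on the Galois orbit of $f$ form a nonzero saturated ideal. Choose $T$ in this ideal with $T\notin q\mathbb T$, and put
\[
B=T(J),\qquad \varphi:X_0(M)\to B,\quad\varphi(x)=T((x)-(\infty)).
\]
The group $B(\Q)$ is finite by Kolyvagin--Logachev \cite{KL}.

We check that $\varphi$, as a map to $J$, is a formal immersion at $\infty$ modulo $q$. By duality between $\mathbb T$ and integral cusp forms, some integral cusp form $g$ has $a_1(Tg)\not\equiv0\pmod q$. If $q\nmid M$, then $g$ is a N\'eron differential at $q$, and we are done. If $q\mid M$, we also need $w_qg$ to be $q$-integral. The form $g_0=U_qg+w_qg$ has level $M/q$, so $w_qU_qg=qg_0(q\tau)-g$. Replacing $g$ by $U_qg$ therefore lowers the power of $q$ in the denominator of $w_qg$, and changes $a_1(Tg)$ at most by a sign. Repeating this gives the required form.

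For nonzero $u\in q\Z_q$, let $x_u\in X_0(M)(\Q_q)$ be the Tate curve with parameter $u$ and subgroup $\mu_M$. By the last paragraph, $\varphi(x_u)$ has level exactly $v(u)$ in the standard filtration of the formal group of $J$ over $\Z_q$. The torsion in this formal group is trivial for odd $q$, and is killed by $2$ for $q=2$.

Now let $x\in Y_0(M)(k)$ be the given point, and suppose $v(j(x))<0$ at a place above $q$. If two Tate curves are joined by an isogeny of degree $n$, the ratio of the valuations of their $j$-invariants lies in $n\Q^{\times2}$. So $v(j(x))\ne v(j(x^\sigma))$, the prime $q$ splits in $k$, and we may regard $k$ as a subfield of $\Q_q$.

In (1), we have $x\in\{x_u,w_\ell x_u\}$ and $x^\sigma\in\{x_{u'},w_\ell x_{u'}\}$ for some $u,u'$. Modulo squares, $v(u')/v(u)$ is $D$ or $\ell D$, so $v(u)\ne v(u')$. Since $\varphi\circ w_\ell=\varphi(w_\ell\infty)-\varphi$ and $\varphi(x)+\varphi(x^\sigma)\in B(\Q)$, one of the points $\varphi(x_u)\pm\varphi(x_{u'})$ lies in $B(\Q)$. It is a nonzero torsion point of the formal group. Thus $q=2$ and $J(\Q)$ has a point of order $2$. As $\#J(\Q)_{\tors}$ is the numerator of $(\ell-1)/12$ by \cite{Maz77}, we get $\ell\equiv1\pmod8$.

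In (2), after applying an Atkin--Lehner involution we may assume $x=x_u$. The map $\varphi\circ w_\ell-\varphi$ is constant. It is zero because $w_\ell$ has a fixed point, with CM by $\Z[\sqrt{-\ell}]$. So $\varphi(x)\in B(\Q)$ is a nonzero torsion point of the formal group, contrary to Lemma \ref{mu}.
\end{proof}

Let $E/\R$ have period lattice $\Lambda$, with $\Lambda\cap\R=\Z\omega_+$ and $\Lambda\cap i\R=\Z i\omega_-$ for $\omega_\pm>0$. Put $s(E)=\log(\omega_-/\omega_+)$. Let $\iota(E)$ be $0$ if $E$ has positive discriminant and $1$ otherwise. Then $E$ corresponds to $\tau=ie^s$ or $\tau=(1+ie^s)/2$, respectively. In particular, $E$ has CM if $e^{2s}\in\Q$. A real isogeny of odd prime degree $r$ preserves $\iota$ and changes $s$ by $\pm\log r$, with the plus sign when its kernel lies in $E(\R)$. A real $2$-isogeny either preserves $\iota$ and changes $s$ by $\pm\log2$, or changes $\iota$ and preserves $s$.

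\begin{lem}\label{mono}
For each odd $n\ge23$ there are odd, strictly increasing functions $\delta_0,\delta_1:\R\to\R$ such that, for every $E/\R$ and every cyclic subgroup $C\subset E(\R)$ of order $n$,
\[
\HH(E/C)-\HH(E)=\delta_{\iota(E)}\bigl(s(E)+\tfrac12\log n\bigr).
\]
\end{lem}

\begin{proof}
Write $\HH(E)=f_\iota(s)$. The function $f_\iota$ is even, since twisting by $-1$ negates $s$. With $L=\frac12\log n$, the odd function $\delta_\iota(x)=f_\iota(x+L)-f_\iota(x-L)$ satisfies the formula.

Let $y=\operatorname{Im}\tau$ and let $\mathsf E_2$ be the Eisenstein series of weight $2$. Then $f_\iota'(s)=2\pi y\,\mathsf E_2(\tau)-6$. Suppose $s\ge0$. If $\iota=0$, then $y\ge1$ and $0<1-\mathsf E_2<25e^{-2\pi y}$. If $\iota=1$, then $y\ge\frac12$ and $0<\mathsf E_2-1<24e^{-2\pi y}$. Hence
\[
c_\iota e^s-7\le f_\iota'(s)\le c_\iota e^s-2,\qquad c_0=2\pi,\quad c_1=\pi.
\]
For $x\ge L$ this gives $\delta_\iota'(x)\ge\pi(n-1)-5>0$. For $0\le x<L$ it gives $\delta_\iota'(x)=f_\iota'(L+x)+f_\iota'(L-x)\ge2\pi\sqrt n-14>0$.
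\end{proof}

\subsection{Determining large primes}
From now on, $p>5$ is prime, $[F:\Q]=2p$, and $E/F$ is a non-CM $\Q$-curve. Let $E_0/k$ be as in Theorem \ref{central}. Let $K$ be the quadratic subfield of $F$ if there is one, and $\Q$ otherwise. Every subfield of $F$ of degree prime to $p$ lies in $K$.

\begin{lem}\label{descent}
Let $\ell\ge7$ be a prime dividing $\#E(F)_{\tors}$. Then $E_0[\ell]$ is reducible over $K$. After a quadratic twist of $E_0$ over $K$, the curves $E$ and $E_0$ are $F$-isogenous, and $E_0[\ell]$ has a constituent $\lambda:G_K\to\F_\ell^\times$ for which one of the following holds:
\begin{enumerate}
\item $\lambda=1$ and $\ell\in\{7,13\}$.
\item $\lambda$ has order $p$, the field $k=K$ is quadratic, and $F/k$ is the cyclic extension cut out by $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ and $H$ be generated by $-1$ and the images of $G_K$ and $G_F$ in $\GL(E_0[\ell])$. Then $[G:H]$ divides $2p$, and $H$ is triangular with one diagonal character taking values in $\{\pm1\}$. Suppose $G$ is irreducible. It cannot contain $\SL_2(\F_\ell)$, for then $[G:H]$ would be divisible by $(\ell^2-1)/2$, and so by $4$. Hence $\ell\nmid\#G$, and $H=\pm\langle\gamma\rangle$ with $\gamma=\operatorname{diag}(1,x)$ in a suitable basis.

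As $p\ge7$, Dickson's classification \cite[\S2]{Serre} shows that a Sylow $p$-subgroup $S$ of $G$ is normal. Moreover, either $S$ is scalar or it lies in a Cartan subgroup normalized by $G$. By the choice of $K$ we have $G=HS$, so $S$ is not scalar. If $x\ne\pm1$, then $\gamma$ has nonzero trace and lies in that Cartan subgroup. This makes $G$ diagonal, a contradiction. If $x=\pm1$, then $\ell-1$ divides $4p$ and $\#G$ divides $8p$. So $p\mid\ell-1$, the group $S$ has order $p$, and the determinant is injective on $S$. Then $S$ is central with eigenvalues in $\F_\ell$, hence scalar, again a contradiction.

Thus $E_0[\ell]$ is reducible over $K$. One constituent $\lambda$ restricts on $G_F$ to the twisting character of Theorem \ref{central}. By the choice of $K$, the order of $\lambda^2$ is $1$ or $p$. Twist $E_0$ so that $\lambda$ has order $1$ or $p$; then the twisting character over $F$ is trivial. If $\lambda=1$, Theorem \ref{LFN} gives (1). Otherwise $\ell\equiv1\pmod p$, so $\ell\ge23$ and $\ell\ne37$. If $k$ were $\Q$, then $G_\Q$ would preserve a line or a pair of lines in $E_0[\ell]$, contrary to Theorem \ref{known}.
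\end{proof}

In case (2) we call $\ell$ \textbf{large}. For the rest of this section we fix a large $\ell$ and write $\chi=\chi_\ell$. Let $\mu:E_0\to E_0^\sigma$ be the cyclic isogeny, of squarefree degree $D>1$. Define $\theta:G_k\to\{\pm1\}$ by $g(\mu)=\theta(g)\mu$. The following alternative is essentially \cite[Proposition 2.2]{NV}.

\begin{lem}\label{types}
One of the following holds:
\begin{enumerate}
\item[(I)] $\ell\nmid D$, and $\mu(C)=C^\sigma$ for a $k$-rational subgroup $C\subset E_0$ of order $\ell$. Here $\lambda^\sigma=\lambda$ and $\theta=1$.
\item[(II)] A curve $E_1$ which is $k$-isogenous to $E_0$ has a cyclic isogeny to $E_1^\sigma$ of degree $N\in\{D,D\ell^2\}$, with $\ell\mid N$. Here $\lambda\lambda^\sigma=\theta\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\ell\mid D$, take $E_1=E_0$. Otherwise choose a $k$-rational $C$. If $\mu(C)=C^\sigma$, then $\lambda^\sigma=\theta\lambda$, and $\theta=1$ as $\lambda$ has odd order. If not, take $E_1=E_0/C$; the composite $E_1\to E_0\to E_0^\sigma\to E_1^\sigma$ is cyclic of degree $D\ell^2$.

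In (II), the conjugate of the isogeny is its dual up to sign. So if $\lambda_1$ is the character on the subgroup of order $\ell$ in its kernel, then $\lambda_1^\sigma=\theta\chi/\lambda_1$. As $\lambda\in\{\lambda_1,\chi/\lambda_1\}$, the formula follows.
\end{proof}

Note that if $2p+1$ is prime, then it is $11$ modulo $12$.

\begin{lem}\label{invariant}
Suppose $\lambda^\sigma=\lambda$. Then $\ell=2p+1$, $\lambda^2=\chi^{p+1}$, and $a=e/2$ in (L3) at every prime above $\ell$. Moreover, every prime $q<\ell/4$ which is a square modulo $\ell$ is inert in $k$. In particular, $3$ is inert in $k$.
\end{lem}

\begin{proof}
The character $\lambda$ extends to a character of $G_\Q$ of order $p$. This is unramified outside $\ell$ by (L1), so it is a power $\chi^b$. At a prime above $\ell$, (L3) gives $be\equiv a\pmod{\ell-1}$. Thus $\lambda^e=\chi^a$ on $G_\Q$, where $e\in\{1,2,3,4,6,8,12\}$. Since $p\nmid e$, we have $a>0$. Writing $\ell=cp+1$, we see that $c$ is even and divides $a$. Therefore
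\[
\kappa=a/e\in\{\tfrac16,\tfrac14,\tfrac13,\tfrac12,\tfrac23,\tfrac34,\tfrac56,1\}.
\]
Let $g\in G_\Q$ be a Frobenius element at $q\ne\ell$. Then $g^2\in G_k$, and $\lambda(g)^2$ and $q^2/\lambda(g)^2$ are the roots modulo $\ell$ of $X^2-AX+q^2$, with $|A|\le2q$ or $A=\pm(1+q^2)$.

Suppose first that $\kappa\ne\frac12,1$. Since $\lambda(g)^e=q^a$, one root $\beta$ satisfies the relation in the table. For $q=2$ we have $|A|\le5$, and $\ell$ divides one of the listed resultants.
\begin{center}
\begin{tabular}{c|c|c|l}
$\kappa$&relation&resultant for $q=2$&absolute values\\\hline
$1/6,\ 5/6$&$\beta^3=\pm q$&$68\pm2(A^3-12A)$&$36,46,50,62,68,86,90,100,198$\\
$1/4,\ 3/4$&$\beta^2=\pm q$&$20\pm2(A^2-8)$&$4,6,12,14,18,22,28,34,36,54$\\
$1/3,\ 2/3$&$\beta^3=\pm q^2$&$80\pm4(A^3-12A)$&$16,36,44,80,116,124,144,180,340$
\end{tabular}
\end{center}
As $\ell=cp+1$ with $p\ge7$ and $c\mid a$, only $\ell=23$ in the first row and $\ell=29$ in the last remain. For $\ell=23$, the prime $q=3$ gives $\beta=\pm12$ and $A\equiv\pm7$. For $\ell=29$, the prime $q=5$ gives $\beta=\pm9$ and $A\equiv\pm14$. Neither value of $A$ is allowed.

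Next suppose $\kappa=1$. If $D=\ell$, then $\lambda^4=\chi^2$ on $G_k$ by Lemma \ref{types}, which together with $\lambda^e=\chi^e$ gives $\lambda^{2e}=1$. So $D\ne\ell$, and Lemma \ref{int}(1) applies. The root $\beta=q^2/\lambda(g)^2$ satisfies $\beta^4=1$ or $\beta^6=1$. If $c\ne8$, we take $q=2$, where $|A|\le4$. Then $\ell$ divides $5\pm A$, $9+A^2$ or $A^2\pm5A+13$. The only prime $\ge23$ which does so is $37$, and it is not $1$ modulo $p$. If $c=8$, then $e=8$ and $\beta^4=1$. For $q=3$, we find that $\ell$ divides $64+A^2$ with $|A|\le6$, which forces $\ell=89$. For $q=5$, we find that $89$ divides $576+A^2$ with $|A|\le10$, which is false.

Hence $\kappa=\frac12$, the reduction in (L3) is supersingular, and $c\in\{2,4,6\}$. If $c=4$, then $e_0=4$, but $j=1728$ is ordinary for $\ell\equiv1\pmod4$. If $c=6$, then $e_0=6$, but $j=0$ is ordinary for $\ell\equiv1\pmod3$. So $c=2$. Since $\lambda^2/\chi$ has order prime to $p$, we get $\lambda^2=\chi^{p+1}$.

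Finally, let $q<\ell/4$ be a square modulo $\ell$, so $\lambda(g)^2=q$. If $q$ is not inert, we can choose $g\in G_k$, and its trace satisfies $A^2\equiv4q\pmod\ell$. By (L2), either $A^2=4q$ or $\ell\mid q-1$. Both are impossible.
\end{proof}

\begin{lem}\label{noI}
Case (I) does not occur.
\end{lem}

\begin{proof}
In case (I), Lemma \ref{invariant} applies, and $j(E_0)$ is integral by Lemma \ref{int}(1).

Suppose $k$ is imaginary. The isogeny $\mu$ is defined over $k$, and $\mu^\sigma\mu=[\pm D]$. This is the square of an antiholomorphic endomorphism $z\mapsto\alpha\bar z$ of $E_0(\C)$, so the sign is $+$. Let $q<\ell/4$ be a prime which is a square modulo $\ell$, and let $g\notin G_k$ be a Frobenius element at $q$. The trace of $g^2$ is congruent to $2q$ modulo $\ell$, so it equals $2q$. For $r\ne q$, the endomorphism $\Phi=\mu^\sigma\circ g$ of $T_rE_0$ has $\Phi^2=Dg^2$ and $\det\Phi=Dq$. Thus $(\tr\Phi)^2=4Dq$ is a square in $\Z_r$ for all $r\ne q$, and $q=D$.

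However, there are at least two such primes $q$. One is $3$. The integers $(\ell+1)/12$ and $(\ell+25)/12$ lie strictly between $1$ and $\ell/4$ and differ by $2$, so one has a prime factor other than $3$. That factor splits in $\Q(\sqrt{-\ell})$, so it is a square modulo $\ell$. This is a contradiction.

Suppose $k\subset\R$. Twisting by $-1$ if necessary, assume $C\subset E_0(\R)$. For $d\mid D$, let $X_d$ be the quotient of $E_0$ by the subgroup of order $d$ in $\ker\mu$, and write $C$ also for its image in $X_d$. Geometrically, the conjugate of $(X_d,C)$ is $(X_{D/d},C)$. As $a=e/2$, formula \eqref{falt} gives $h(X_d/C)=h(X_d)$. Put $x_d=s(X_d)+\frac12\log\ell$. Lemma \ref{mono} gives
\begin{equation}\label{balance}
\delta_{\iota(X_d)}(x_d)+\delta_{\iota(X_{D/d})}(x_{D/d})=0.
\end{equation}
If $\iota(X_1)=\iota(X_D)$, then $x_1+x_D=0$. Otherwise $D$ is even, and the $2$-isogenies $X_1\to X_2$ and $X_{D/2}\to X_D$ change $\iota$ and preserve $s$. Adding \eqref{balance} for $d=1,2$ gives $(\delta_0+\delta_1)(x_1)+(\delta_0+\delta_1)(x_D)=0$, and again $x_1+x_D=0$. Since $e^{x_1-x_D}$ is rational, so is $e^{2s(E_0)}$. Thus $E_0$ has CM, a contradiction.
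\end{proof}

\begin{lem}\label{large}
We have $\ell=2p+1$ and $\theta=\chi^p$ on $G_k$, and $k\ne\Q(\sqrt{-\ell}),\Q(\sqrt{3\ell})$.
\end{lem}

\begin{proof}
We are in case (II). Raising $\lambda\lambda^\sigma=\theta\chi$ to the $p$th power gives $\theta=\chi^p$. So $\chi^{2p}=1$ on $G_k$, and either $\ell=2p+1$, or $\ell=4p+1$ and $k=\Q(\sqrt\ell)$.

Suppose we are in the latter case, or that $\ell=2p+1$ and $k$ is $\Q(\sqrt{-\ell})$ or $\Q(\sqrt{3\ell})$. Then the class number of $k$ is less than $p$. For $\Q(\sqrt{-\ell})$ this follows from Dirichlet's formula, and a real quadratic field of discriminant $d$ has class number at most $\sqrt d/2$ by \cite{Le}. Also $\ell$ ramifies in $k$, so $\sigma$ acts trivially on the residue field above $\ell$. As $\lambda$ is tame, local class field theory and (L1) show that $\lambda/\lambda^\sigma$ is everywhere unramified. Its order divides $p$, so it is trivial. By Lemma \ref{invariant}, $\ell=2p+1$ and $3$ is inert in $k$. But $3$ splits in $\Q(\sqrt{-\ell})$ and ramifies in $\Q(\sqrt{3\ell})$.
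\end{proof}

\section{Determining the New Subgroups}

We keep the notation of \S3.2, and first treat torsion subgroups with no large prime divisor. The next lemma is known; we include a proof for completeness.

\begin{lem}\label{split}
For $p\in\{7,13\}$, no non-CM elliptic curve over a field of degree at most $2$ has $p$-torsion module $\Z/p\Z\times\mu_p$.
\end{lem}

\begin{proof}
For $p=13$, such a curve gives a point of $X_0(169)$, contrary to Theorem \ref{known}. For $p=7$, it gives a point on the Klein quartic $X:x^3y+y^3z+z^3x=0$; see \cite[\S4]{ElkKlein}. The coordinate points $P_1,P_2,P_3$ are cusps. The line $x+y+z=0$ cuts out a divisor $2W$, where $W$ is a conjugate pair of points above $j=0$. We show that the six divisors $P_i+P_j$ and $W$ are the only effective rational divisors of degree $2$.

Since $X$ is birational to $y^7=x^2(1-x)$, it has $Q+1$ points over $\F_Q$ when $Q\not\equiv0,1\pmod7$. Its Jacobian $J$ thus has $28$ points over $\F_3$ and $126$ over $\F_5$. As $J(\Q)$ is finite \cite{Fad}, its order divides $14$. Over $\F_2$ there are exactly seven effective divisors of degree $2$, namely the reductions of those above, and they are inequivalent.

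The class of $2(P_1+P_2+P_3)-2W$ reduces to an eighth class. Indeed, it is invariant under cyclic permutation of the coordinates, so among the seven it could only equal $W$. That would require a conic tangent to $X$ at all three $P_i$, and there is none. Hence reduction modulo $2$ is injective on $J(\Q)$. Every effective rational divisor of degree $2$ is then equivalent to one of the seven, and equal to it because $X$ is not hyperelliptic.
\end{proof}

\begin{lem}\label{old}
If no large prime divides $\#E(F)_{\tors}$, then $E(F)_{\tors}$ is not new.
\end{lem}

\begin{proof}
Put $T=E(F)_{\tors}$. By Lemma \ref{descent}, the prime divisors of $\#T$ lie in $\{2,3,5,7,13\}$. If $p\mid\#T$, then after a twist and an isogeny over $K$ we may assume that $E_0(K)$ has a point of order $p$ and that $E_0$ is $F$-isogenous to $E$.

We claim that $p^2\nmid\#T$. Suppose otherwise. Let $G\supseteq H$ be the $p$-adic images of $G_K$ and $G_F$ for $E_0$, and let $P\subset G$ be the kernel of the determinant modulo $p$, a pro-$p$ group. Since $F\cap K(\zeta_p)=K$, we have $G=HP$. So $H\cap P$ has index at most $p$ in $P$, and contains all commutators of $P$. Choose $\gamma\in H$ of finite order prime to $p$ generating $G/P$. In a suitable $\Q_p$-basis, $\gamma=\operatorname{diag}(1,\xi)$ with $\xi^2\not\equiv1\pmod p$.

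Write $g=\left(\begin{smallmatrix}a(g)&b(g)\\c(g)&d(g)\end{smallmatrix}\right)$. We have $(1-\xi)a(g)=\tr(\gamma g)-\xi\tr g$. By \eqref{det}, $a\equiv1\pmod p$ on $G$ and $a\equiv1\pmod{p^2}$ on $H$. Also $d\equiv1\pmod p$ on $P$. Hence
\[
\langle g,g'\rangle=\frac{b(g)c(g')}{p}=\frac{a(gg')-a(g)a(g')}{p}\pmod p
\]
is a pairing $P\times P\to\F_p$ which is a homomorphism in each variable. Write $gg'=zg'g$ with $z$ a commutator. Then $a(gg')=a(z)a(g'g)+b(z)c(g'g)\equiv a(g'g)\pmod{p^2}$, so the pairing is symmetric. Conjugating $g$ by $\gamma$ multiplies $\langle g,g'\rangle$ by $\xi^{-1}$ and $\langle g',g\rangle$ by $\xi$. So the pairing is zero, and $b(G)c(G)\subseteq p^2\Z_p$. After rescaling the basis, $b$ and $c$ both take values in $p\Z_p$. The resulting $G$-stable lattice defines a curve over $K$ which contradicts Lemma \ref{split}. This proves the claim.

Let $\Sigma$ be the set of primes other than $p$ dividing $\#T$, and let $L$ be generated over $K$ by the $\Sigma$-primary torsion of $E_0$. Every finite subextension of $L/K$ has degree prime to $p$; for $13\in\Sigma$ this uses that $E_0[13]$ is reducible. Thus $L\cap F=K$. Let $E'$ be the curve $F$-isogenous to $E$ whose Tate lattices are those of $E$ at $\Sigma$ and those of $E_0$ at all other primes. By the claim, $T$ embeds in $E'(F)$. The geometric isomorphism class of $(E',T\hookrightarrow E')$ is defined over both $F$ and $L$, hence over $K$.

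If $2T=0$, then $T$ is not new. Otherwise this pair has no nontrivial automorphism, so it descends to $K$. The list in Theorem \ref{LFN} is closed under subgroups, so it contains $T$.
\end{proof}

Now suppose $\#E(F)_{\tors}$ has a large prime divisor. It is $\ell=2p+1$, and we have $E_1/k$ and $N$ as in case (II). For $d\mid N$, let $C_d$ be the subgroup of order $d$ in the kernel of $\mu_1:E_1\to E_1^\sigma$.

\begin{lem}\label{odd}
The odd part $n$ of $\#E(F)_{\tors}$ equals $\ell$.
\end{lem}

\begin{proof}
Let $F'/k$ be the abelian extension of exponent $p$ cut out by $\lambda$ and $\lambda^\sigma$. Apply \eqref{det} to $E$ and to a conjugate of $E$ over the field cut out by $\lambda^\sigma$. For $g\in G_{F'}$, with traces taken on $E_1$, we get
\[
\tr g\equiv1+\chi_n(g)\equiv\theta(g)\tr g\pmod n.
\]
So $\chi_n(g)=-1$ whenever $\theta(g)=-1$. By Lemma \ref{large}, $\theta$ is nontrivial on $G_k$, hence on $G_{F'}$, and such $g$ generate $G_{F'}$. Thus $\chi_n=\theta$ on $G_{F'}$, and $\chi_n^p=\theta$ on $G_k$. In particular, $\ell^2\nmid n$.

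If a prime $r\ne\ell$ divides $n$, then $k(\sqrt{-\ell})\subseteq k(\zeta_r)$, so $\ell$ ramifies in $k$. Then $\chi_r$ is surjective on $G_k$, so $r-1\mid2p$ and $r=3$. This forces $k=\Q(\sqrt{3\ell})$, contrary to Lemma \ref{large}.
\end{proof}

\begin{lem}\label{level}
If $N\ne\ell$, then $j(E_1)$ is integral, $N$ is odd, and $k$ is imaginary.
\end{lem}

\begin{proof}
Here $D\ne\ell$, so integrality follows from Lemma \ref{int}(1). Suppose $N=2N'$; then $N'>1$ is odd. Let $t$ and $t'$ be the coordinates of $(E_1,C_2)$ and of its image in $E_1/C_{N'}$. We have $t^\sigma=2^{12}/t'$, so $t/t'=2^{-12}tt^\sigma$ is rational. By (T), it is $\pm1$ and a square in $k$. It is positive whether $k$ is real or imaginary. So $t=t'$ and $E_1$ has CM, a contradiction.

Now write $N=nm$, where $n$ is a power of $\ell$ and $m>1$ is odd and prime to $\ell$. Suppose $k\subset\R$, and twist so that $C_n\subset E_1(\R)$. An isogeny of degree $m$ does not change the group scheme $\mathcal C_n$, so \eqref{falt} gives
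\[
h(E_1/C_n)-h(E_1)=h(E_1/C_N)-h(E_1/C_m).
\]
Geometrically, $E_1/C_N$ is conjugate to $E_1$, and $E_1/C_m$ to $E_1/C_n$. Hence $h(E_1/C_n)=h(E_1)$, that is,
\[
\HH(E_1/C_n)-\HH(E_1)=\HH(E_1/C_N)-\HH(E_1/C_m).
\]
As $m$ is odd, $\iota(E_1)=\iota(E_1/C_m)$, and Lemma \ref{mono} gives $s(E_1)=s(E_1/C_m)$. So $E_1\cong E_1/C_m$ over $\C$, and again $E_1$ has CM.
\end{proof}

\begin{lem}\label{two}
If $\ell\ge47$, then $E_1(k)$ has no point of order $2$.
\end{lem}

\begin{proof}
Suppose it has. As $N$ is odd, $\mu_1$ and $\sigma$ induce an involution on the one or three $k$-rational subgroups of order $2$. So one of them, $C$, has $\mu_1(C)=C^\sigma$. The invariant $j(E_1)$ is integral, by Lemma \ref{level} if $N\ne\ell$ and by Lemma \ref{int}(2) if $N=\ell$.

Let $t$ be the coordinate of $(E_1,C)$, and put $t'=t^\sigma$, $x=t/64$ and $x'=t'/64$. By (T), $x/x'$ is a unit and $xx'=2^b$ with $|b|\le12$. If $b=0$, then $j(E_1^\sigma)=j(E_1/C)$, which is impossible as $N$ is odd. Applying $w_2$ if necessary, we assume $1\le b\le12$. Then $x$ is an algebraic integer. Both $2^b$ and
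\[
z=(x+1)(x'+1)
\]
are positive integers which are squares in $k$.

\emph{Step 1: $k$ is real.} If $k$ is imaginary, then $b=2c$ and $z$ is a square in $\Z$. Also $x/x'$ is a root of unity other than $1$, so the integer $x+x'$ is $0$ or $\pm2^c$. But neither $4^c+1$ nor $4^c\pm2^c+1$ is a square for $c\ge1$. So $k$ is real, and $N=\ell$ by Lemma \ref{level}.

\emph{Step 2: a divisibility relation.} In the model of \S2, the $3$-division polynomial is $3X^4+4a_2X^3+6a_4X^2-a_4^2$. Substitution shows that the values $U_1,\dots,U_4$ of $(3X^2+a_4)/(X^2-a_4)$ on the four subgroups of order $3$ are the roots of
\[
(U^2-3)^2=4(x+1)(2U+3).
\]
Put $r_i=(U_i+U_4)/2$ for $i=1,2,3$. Euler's resolvent gives $r_1r_2r_3=x+1$, and shows that the $r_i^2$ are the roots of $R^3-3R^2+3(x+1)R-(x+1)^2$. So the numbers $v_i=(x+1)/r_i^2-1$ are the three cube roots of $x$, and $r_i^2=v_i^2-v_i+1$. Define $U_i',r_i',v_i'$ for $E_1^\sigma$ in the same way, matching subgroups by $\mu_1$.

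Either $v_iv_i'$ or $v_i'/v_i$ is independent of $i$. The construction applies at all but finitely many points of $X_0(2\ell)(\C)$, and by connectedness the same alternative holds at all of them. The second would give a cube root of $t(\ell\tau)/t(\tau)$ on $X_0(2\ell)$. This function has order $1-\ell\not\equiv0\pmod3$ at $\infty$, so the first alternative holds. Put
\[
\epsilon=v_iv_i',\qquad S=\sum_{i=1}^3r_ir_i'=\frac14\sum_{i=1}^4U_iU_i'.
\]
The group $G_\Q$ permutes the four pairs $(U_i,U_i')$, with elements outside $G_k$ also interchanging the two entries. So $\epsilon$ and $S$ are rational, hence integers. As $\epsilon^3=2^b$, we have $\epsilon\in\{2,4,8,16\}$.

With $R_i=(r_ir_i')^2$, summing over cube roots gives
\[
\sum R_i=3(\epsilon^2+\epsilon+1),\qquad\sum_{i<j}R_iR_j=z\sum(v_i+1)(v_i'+1)=3z(\epsilon+1).
\]
Since $\prod r_ir_i'=z$, it follows that $(S^2-3(\epsilon^2+\epsilon+1))^2=4z(2S+3\epsilon+3)$. In terms of the odd integer $n=2S+3\epsilon+3$, this reads
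\begin{equation}\label{key}
64zn=\bigl(n^2-6(\epsilon+1)n-3(\epsilon-1)^2\bigr)^2.
\end{equation}
Thus $n$ is a positive divisor of $9(\epsilon-1)^4$.

\emph{Step 3: the size of $t$.} Suppose $x,x'<0$. As $z>0$ and $xx'>1$, both are less than $-1$. So $E_1$ and $E_1^\sigma$ have negative discriminant, and $-2^{18}<t,t'<-64$. Both $j$-invariants then have absolute value less than $2^{18}$. But the curves are $\ell$-isogenous, so one of them has $|s|\ge\frac12\log\ell$. It corresponds to $\tau=\frac12+iy$ with $y\ge\frac12\sqrt{47}$, where $|j|>10^9$. This is a contradiction.

So $t,t'>0$. The function
\[
t(iy)=e^{2\pi y}\prod_{m\ge1}(1+e^{-2\pi my})^{-24}
\]
increases from $0$ to $\infty$. The kernel of a real $\ell$-isogeny lies in the real or the imaginary direction. Thus, after possibly interchanging $t$ and $t'$, we have $t=t(iy)$ and $t'=t(iy/\ell)$ for some $y>0$. With $y^*=\ell/(2y)$, we get $t(iy^*)=2^{12}/t'=t/\epsilon^3$. So $y>y^*$, which gives $y>\sqrt{\ell/2}$ and $t>e^{30}$. From $\ell=2yy^*$ and the product expansion,
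\begin{equation}\label{approx}
\left|\,\ell-\frac{(\log t)(\log t-3\log\epsilon)}{2\pi^2}\right|<10^{-6}.
\end{equation}
Also $0<64z-t=64(1+x'+\epsilon^3)<2^{19}$. As $t>e^{30}$, equation \eqref{key} forces $n>200$, and then
\[
n^3(1-106/n)^2<64z<n^3.
\]
Hence $n>e^{10}>9\cdot7^4$, so $\epsilon=16$. Now \eqref{approx} and $\ell\ge47$ give $\log t>34.8$, so $n>10^5$. The only such divisors of $9\cdot15^4$ are $151875$ and $455625$. For the first, $35.78<\log t<35.80$, and \eqref{approx} gives $49<\ell<50$. For the second, $39.08<\log t<39.10$, and $60<\ell<61$. Both are absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For CM curves the result is \cite[Theorem 1.2]{BC}, since none of the groups in (1)--(8) appears in Theorem \ref{LFN}. Neither do those in (9) and (10).

Suppose $E$ has no CM and $E(F)_{\tors}$ is new. By Lemmas \ref{old}, \ref{large} and \ref{odd}, the odd part of its order is the prime $\ell=2p+1$. As $F/k$ is cyclic of degree $p>3$, the groups $G_F$ and $G_k$ have the same image on $T_2E_1$. So if $\#E(F)_{\tors}$ is even, then $E_1(k)$ has a point of order $2$, and $\ell=23$ by Lemma \ref{two}. If $4\mid\#E(F)_{\tors}$, then the lattice $T_2E$ defines a curve $k$-isogenous to $E_1$ whose $k$-rational torsion has order divisible by $4$. Some curve in its $k$-isogeny class then has a cyclic $92$-isogeny, contrary to Theorem \ref{known}. So we are in case (9) or (10).

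In case (9), $E_1$ gives an exceptional point of $X_0^+(N)$. Suppose $N\ne\ell$. Then $N$ has a prime factor $r\ne\ell$, and by Lemma \ref{level} the field $k$ is imaginary and $j(E_1)$ is integral. We now argue as in \cite{LF}. The Runge bound proved there gives $\log|j|\le c_1\sqrt r$ for integral points of $Y_0(r)$ over imaginary quadratic fields. The isogeny theorem \cite{GR} bounds the degree of a cyclic isogeny of a non-CM curve over a quadratic field by $c_2\max(1,\eta)^2$, where $\eta$ is the Weil height of $j$. Here $c_1,c_2$ are absolute. Thus $r\ell\le c_2\max(1,c_1^2r)$, and $\ell$ is absolutely bounded.

Conversely, suppose $\ell=2p+1$ is prime, $\ell\mid N$, and $X_0^+(N)$ has an exceptional point. By Theorem \ref{known}, it lifts to a quadratic point of $X_0(N)$, giving a non-CM $\Q$-curve with an $\ell$-isogeny over a quadratic field. Since $\F_\ell^\times=\{\pm1\}\times\mu_p$, a quadratic twist has isogeny character of order dividing $p$. The order is $p$ by Theorem \ref{LFN}, so this twist has a point of order $\ell$ in degree $2p$. For $p\ne11$ it falls under case (9).

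For $p=11$, the curves $X_0^+(23)$ and $X_0(46)/w_{23}$ are both isomorphic to $\mathbb P^1_\Q$ by \cite{Ogg}, and each has finitely many rational CM points. The remaining noncuspidal rational points of $X_0(46)/w_{23}$ give case (10). By Hilbert's irreducibility theorem, infinitely many exceptional points of $X_0^+(23)$ do not lift to rational points of $X_0(46)/w_{23}$. The corresponding curves have no point of order $2$, by the involution argument at the start of the proof of Lemma \ref{two}, so they give case (9).
\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
Each of cases (1)--(8) occurs under the stated conditions \cite{BC}. A prime $\ell=2p+1$ is inert in $\Q(i)$ and $\Q(\sqrt{-3})$. The primes $23$ and $47$ split in $\Q(\sqrt{-11})$, and $23$ splits in $\Q(\sqrt{-7})$. So cases (1), (2) and (10) of Theorem \ref{main} contribute no further groups.
\end{proof}

\end{document}
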